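# A short proof of the Hirn–Le Gruyer theorem on quasi absolutely minimal Lipschitz extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirn and Le Gruyer proved that quasi absolutely minimal extensions exist for a general class of Lipschitz-type functionals. We give a proof of about one page. Each local correction of an extension lowers an explicit nonnegative energy by at least 1, so the corrections must stop. The proof treats all open subsets of the given compact set that avoid the data, and it bounds the number of corrections.

## 1. Background and what is new

An extension $U$ of a Lipschitz map $f$ is *absolutely minimal* if it has the same Lipschitz constant as $f$ and $\operatorname{Lip}(U;V)=\operatorname{Lip}(U;\partial V)$ for every open set $V$ disjoint from the domain of $f$. Such extensions are known to exist for:

- real-valued maps (Aronsson [1]; Milman [9] and Juutinen [4] on length spaces);
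- tree-valued maps (Naor and Sheffield [10]);
- Le Gruyer's 1-fields [6], a $C^{1,1}$ analogue, when the data set is finite (Le Gruyer and Phan [7]).

Sheffield and Smart [11] studied vector-valued maps and solved a stronger form of the problem on finite graphs.

For general targets and functionals, Hirn and Le Gruyer [3, Theorem 1] proved that *quasi* absolutely minimal extensions exist. I know of no proof other than theirs. They repeatedly correct an extension on a set where the desired inequality fails. To show that this process stops, they follow its whole history. This takes an induction on levels, Hausdorff convergence of the unions of the corrected sets, a Geometrical Lemma about balls in those unions, a lemma tracking which corrections determine the values near a point, and their Customs Lemma.

**What is new.** We replace that termination argument by a single energy estimate. It needs two short lemmas, one about a single map and one about a single correction. The complete proof is Section 3, and it uses no outside results. It also gives more than [3]:

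- The conclusion holds for arbitrary open sets, rather than unions of at most $N_0$ balls of radius at least $\rho$.
- Distance convexity of the domain, the metric on the target, and the axiom $(P_5)$ of [3] are not needed.
- The number of corrections has an explicit bound.

Section 4 matches our hypotheses with those of [3]. Section 5 draws a further consequence from the two lemmas. Neither section is needed for the proof.

**Credit.** The correction operation and the first half of Lemma 2 come from [3, §4.1]. The nearest-point argument in Lemma 1 is adapted from [3, §4.3]. The energy is in the spirit of Aronsson's $L^p$ approximation [1] and of the lexicographic comparison of local Lipschitz constants in [11]; see also [2].

## 2. The theorem

Let $(\mathbb X,d)$ be a geodesic metric space whose closed balls are compact, and let $Z$ be a set. We write $B(x,r)$ for the open ball. "Open" always means open in $\mathbb X$, and $\sup\emptyset=0$.

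For each map $u$ from a subset of $\mathbb X$ to $Z$, and distinct points $x,y$ of its domain, we are given a number
$$\Phi(u;x,y)=\Phi(u;y,x)\in[0,\infty]$$
that depends only on $x,y,u(x),u(y)$. The *constant of $u$ on $D$* is
$$\Phi(u;D)=\sup\{\Phi(u;x,y): x,y\in D,\ x\ne y\}.$$
The model case is $\Phi(u;x,y)=d_Z(u(x),u(y))/d(x,y)$.

Fix a compact set $X\subset\mathbb X$, a subset $E\subset X$, and a map $f:E\to Z$ with $K=\Phi(f;E)<\infty$. Let $\mathcal M$ be the set of *minimal extensions* of $f$, that is, extensions $u:\mathbb X\to Z$ with $\Phi(u;\mathbb X)=K$.

The following hypotheses are the axioms $(P_2)$, $(P_3)$, $(P_4)$ of [3], in the form in which they are used there.

**(A) Extension.** Every map with finite constant on its domain extends to $\mathbb X$ with the same constant. In particular, $\mathcal M\neq\emptyset$.

**(B) Chasles' inequality.** Let $u:\mathbb X\to Z$ have finite constant on $\overline V$ and on $\mathbb X\setminus V$, for some open set $V$, possibly empty. Then for all $x\ne y$ there is a continuous path $\gamma:[0,1]\to\mathbb X$ from $x$ to $y$ such that $d(x,\gamma(t))$ is strictly increasing and
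$$\Phi(u;x,y)\le\max\{\Phi(u;x,\gamma(t)),\ \Phi(u;\gamma(t),y)\}\qquad(0<t<1).$$

**(C) Continuity.** For $u\in\mathcal M$, the function $y\mapsto\Phi(u;x,y)$ is continuous on $\mathbb X\setminus\{x\}$. On $X$ the continuity is uniform: for all $a,\tau>0$ there is $\delta>0$ such that
$$|\Phi(u;x,y)-\Phi(u;x,y')|\le\tau$$
whenever $u\in\mathcal M$ and $x,y,y'\in X$ satisfy $d(x,y)\ge a$, $d(x,y')\ge a$ and $d(y,y')\le\delta$.

As in [3], for an open set $V\ne\mathbb X$ and $\alpha\ge0$, put
$$\Psi(u;V;\alpha)=\sup\{\Phi(u;x,y): x\ne y,\ B(x,d(x,y))\subset V,\ d(x,\partial V)\ge\alpha\}.$$

**Theorem 1.** *Assume (A)–(C). For all $\alpha,\sigma>0$ there is $U\in\mathcal M$ such that*
$$\Psi(U;V;\alpha)-\Phi(U;\partial V)<\sigma \tag{1}$$
*for every open set $V\neq\mathbb X$ contained in $X\setminus E$.*

Theorem 1 of [3] follows by restricting $U$ to $X$ and taking $V$ to be a union of at most $N_0$ balls of radius at least $\rho$.

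## 3. The proof

Define the *slope* of $u\in\mathcal M$ at $x$ by
$$s_u(x)=\limsup_{y\to x,\ y\ne x}\Phi(u;x,y)\in[0,K].$$

**Lemma 1 (mean value inequality).** *If $u\in\mathcal M$ and $x\ne y$, there is a point $z$ with $d(x,z)\le d(x,y)$ and $s_u(z)\ge\Phi(u;x,y)$.*

*Proof.* Put $m=\Phi(u;x,y)$. If $s_u(x)\ge m$, take $z=x$. Otherwise the set
$$S=\{z\ne x:\Phi(u;x,z)\ge m\}$$
does not accumulate at $x$, so it is closed by continuity. It contains $y$, so it has a point $z$ nearest to $x$, and $d(x,z)\le d(x,y)$.

Let $\gamma$ be the path from $x$ to $z$ given by (B). For $0<t<1$ the point $\gamma(t)$ is closer to $x$ than $z$ is, so $\Phi(u;x,\gamma(t))<m$. Hence (B) forces $\Phi(u;\gamma(t),z)\ge m$. Letting $t\to1$ gives $s_u(z)\ge m$. ∎

Let $u\in\mathcal M$, let $V$ be an open set disjoint from $E$, and put $c=\Phi(u;\partial V)\le K$. By (A), the restriction $u|_{\partial V}$ extends to $\overline V$ with constant $c$. Let $v$ equal this extension on $\overline V$ and equal $u$ on $\mathbb X\setminus V$. We call $v$ a *correction of $u$ on $V$*.

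**Lemma 2.** *The correction $v$ belongs to $\mathcal M$. Moreover, $s_v\le c$ on $V$, and $s_v\le\max\{s_u,c\}$ everywhere.*

*Proof.* By construction $v$ extends $f$, and
$$\Phi(v;x,y)\le c\ \text{ for }x,y\in\overline V,\qquad \Phi(v;x,y)=\Phi(u;x,y)\ \text{ for }x,y\notin V. \tag{2}$$
In the remaining case, say $x\in V$ and $y\notin\overline V$, the path given by (B) meets $\partial V$ at some point $p$. By (2),
$$\Phi(v;x,y)\le\max\{\Phi(v;x,p),\Phi(v;p,y)\}\le K.$$
Thus $v\in\mathcal M$.

For fixed $x$ and all $y$ close enough to $x$, one of the two cases of (2) applies, and the first applies if $x\in V$. This gives both slope bounds. ∎

**Proof of Theorem 1.** Put $\tau=\sigma/3$, and take $\delta\le\alpha/2$ from (C) with $a=\alpha/2$. Cover $X$ by finitely many sets $Q_1,\dots,Q_n$ of diameter less than $\delta$. For $u\in\mathcal M$ define the energy
$$J(u)=\sum_{i=1}^n\ \sup_{z\in Q_i}\,(n+1)^{s_u(z)/\tau}.$$
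It satisfies $0\le J(u)\le n(n+1)^{K/\tau}$.

We claim that *if $u\in\mathcal M$ violates (1) on $V$, then any correction $v$ of $u$ on $V$ satisfies $J(v)\le J(u)-1$.* The theorem follows: starting from any element of $\mathcal M$, we reach the required $U$ after at most $n(n+1)^{K/\tau}$ corrections.

*Step 1: some $Q_j\subset V$ contains a steep point.* Put $c=\Phi(u;\partial V)$. Since (1) fails, there is a pair $x,y$ as in the definition of $\Psi(u;V;\alpha)$ with $\Phi(u;x,y)>c+2\tau$. The ball $B(x,\alpha)$ is connected, meets $V$ and misses $\partial V$, so it lies in $V$. Hence
$$B(x,R)\subset V,\qquad\text{where } R=\max\{\alpha,d(x,y)\}.$$

Take a geodesic from $x$ to $y$; it lies in $\overline V\subset X$. Let $y'$ be its point at distance $\min\{d(x,y),R-\delta\}$ from $x$. Either $y'=y$, or $d(x,y')\ge\alpha/2$ and $d(y,y')\le\delta$. In both cases $\Phi(u;x,y')>c+\tau$.

Lemma 1 now gives a point $z$ with $d(x,z)\le R-\delta$ and $s_u(z)>c+\tau$. Then $B(z,\delta)\subset V$, so a set $Q_j$ containing $z$ lies in $V$.

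*Step 2: the energy drops.* Put $b=(n+1)^{c/\tau}\ge1$. The $j$-th term of $J(u)$ is at least $(n+1)b$. By Lemma 2, the $j$-th term of $J(v)$ is at most $b$, and each of the other $n-1$ terms increases by at most $b$. Therefore
$$J(v)-J(u)\le-nb+(n-1)b=-b\le-1.$$
This proves the claim and the theorem. ∎

## 4. Comparison with the hypotheses of [3]

Section numbers refer to the arXiv version of [3]. The domains considered there are proper and geodesic [3, §2.1]. Axioms $(P_0)$ and $(P_1)$ are the symmetry and nonnegativity of $\Phi$ and the definition of $\Phi(u;D)$. Axiom $(P_2)$ gives (A). Axiom $(P_3)$ also confines the path to a ball, which we do not need.

Section 2 spells out three conventions on which the proof in [3] also relies.

**(i) Two-point dependence.** The number $\Phi(u;x,y)$ depends on $u$ only through $u(x)$ and $u(y)$. This holds in all the examples of [3] and is used in [3, §4.1, Case 1].

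**(ii) The modulus of continuity.** Axiom $(P_4)$ writes its modulus as $\eta(\varepsilon,d(x,y))$. In [3, §3.3, Case 2] it is applied with one bound $C(\varepsilon,\alpha)$ for all the minimal extensions $U_n$ and all pairs at distance at least $\alpha-\varepsilon$. This is the uniformity in (C), and we use it once, for the same purpose. In the model case it holds with the bound $2K\,d(y,y')/a$. Neither proof allows the modulus to vary arbitrarily with the extension. Theorem 2 below does allow this, under a compactness assumption.

**(iii) Pasted maps.** Axiom $(P_3)$ is printed for maps of finite constant. In [3, §4.1] it is applied to a corrected map, whose constant is taken to be finite. Our (B) permits this use.

If $\Phi$ is finite on each pair of distinct points, as in all the examples of [3], then (B) follows from the printed axioms. Indeed, let $u$ have constant at most $L$ on $\overline V$ and on $\mathbb X\setminus V$, and let $x\in V$ and $y\notin\overline V$. Then $u$ has finite constant on $\partial V\cup\{x,y\}$. Extend this restriction by $(P_2)$ and apply $(P_3)$ to the extension. The path crosses $\partial V$, so $\Phi(u;x,y)\le L$. Thus $u$ has finite constant, and $(P_3)$ applies to $u$ itself.

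If the value $\infty$ is allowed, the convention cannot be dropped, because the theorem would be false.

*Example.* Take $\mathbb X=Z=\mathbb R$ and $\omega(r)=\min\{2,\max\{2/r,r/2\}\}\in[1,2]$. Let $\Phi(u;x,y)$ be the usual Lipschitz quotient if $|u(x)-u(y)|\le\omega(|x-y|)$, and $\infty$ otherwise. For maps of finite constant, $\Phi$ is the Lipschitz quotient, so only $(P_2)$ needs checking.

A map has constant at most $L$ exactly when it is 1-Lipschitz for $\min\{L|x-y|,\omega(|x-y|)\}$. This is a pseudometric. For three points at mutual distances $r,s,t$, the only nontrivial case of the triangle inequality is
$$\min\{Lt,\omega(t)\}\le\omega(r)+Ls.$$
Put $\mu=\min\{r,t\}$. If $L\mu\le\omega(r)$, use $t\le\mu+s$. Otherwise use $\omega(t)\le\omega(r)\max\{r,t\}/\mu\le\omega(r)(1+s/\mu)$. Real 1-Lipschitz functions extend from any subset of a pseudometric space [8], so $(P_2)$ holds.

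Now let $X=[0,4]$, $f(0)=2$ and $f(1)=f(4)=0$. Since $\omega(2)=1$, every extension $U$ of finite constant has $U(2)\ge1$. For the ball $V=(1,4)$ this gives $\Psi(U;V;1)\ge\Phi(U;2,1)\ge1$, while $\Phi(U;\partial V)=0$.

## 5. A complement: removing $X$ and $\alpha$

Hirn and Le Gruyer [3, §5] ask what happens as $\rho,\alpha,\sigma\to0$ and $N_0\to\infty$. Theorem 1 removes $\rho$ and $N_0$. When $\mathcal M$ is compact, the same two lemmas also remove $\alpha$ and the compact set $X$. In this section $E$ is any nonempty subset of $\mathbb X$.

**Theorem 2.** *Assume (A), (B) and the first sentence of (C). Suppose that $\mathcal M$ has a compact topology in which every function $u\mapsto\Phi(u;x,y)$ is lower semicontinuous. Then for each $\lambda>1$ there is $U\in\mathcal M$ such that*
$$\Psi(U;V;0)\le\lambda\,\Phi(U;\partial V)\qquad\text{for every open }V\subset\mathbb X\setminus E.$$

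*Proof.* First, $\Psi(u;V;0)=\sup_V s_u$. The inequality $\ge$ is immediate. For $\le$, suppose $B(x,d(x,y))\subset V$. Apply Lemma 1 to $x$ and an interior point $y'$ of a geodesic from $x$ to $y$, and let $y'\to y$.

Let $(O_i)$ be a countable base of the interior of $\mathbb X\setminus E$, and put $c_k=K\lambda^{-k}$ for $k\ge0$. By the identity just proved, the sets
$$F_{k,i}=\{u\in\mathcal M: s_u\le c_k\text{ on }O_i\}$$
are closed. Go through the pairs $(k,i)$ in lexicographic order, which is a well-order. *Accept* $F_{k,i}$ if one of its elements lies in all previously accepted sets. By compactness, some $U\in\mathcal M$ lies in every accepted set.

Given $V$, put $c=\Phi(U;\partial V)$ and let $v$ be a correction of $U$ on $V$. Suppose $c_k\ge c$ and $O_i\subset V$. By Lemma 2, $v$ lies in $F_{k,i}$ and in every accepted $F_{l,j}$ with $l\le k$. So $F_{k,i}$ was accepted, and $s_U\le c_k$ on $O_i$. Hence
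$$\sup_V s_U\le\inf\{c_k:c_k\ge c\}\le\lambda c. \qquad\blacksquare$$

**Corollary.** *Let $\emptyset\neq E\subset\mathbb R^d$, let $f:E\to\mathbb R^m$ be Lipschitz for the Euclidean metrics, and let $\lambda>1$. Then $f$ has an extension $U$ to $\mathbb R^d$ with the same Lipschitz constant such that*
$$\operatorname{Lip}(U;\overline V)\le\lambda\operatorname{Lip}(U;\partial V)\qquad\text{for every open }V\subset\mathbb R^d\setminus E.$$

*Proof.* Here (A) is Kirszbraun's theorem [5], (B) holds along segments, and continuity is clear. The set $\mathcal M$ is compact under pointwise convergence by Tychonoff's theorem.

Take $U$ from Theorem 2 and put $c=\operatorname{Lip}(U;\partial V)$. Then $U$ is locally $\lambda c$-Lipschitz in $V$, hence $\lambda c$-Lipschitz on each segment whose interior lies in $V$. For $x,y\in\overline V$, either $[x,y]\subset V$, or we cut $[x,y]$ at its first and last points on $\partial V$ and add the three estimates. ∎

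We make no claim about the exact case $\lambda=1$.

## References

1. G. Aronsson, *Extension of functions satisfying Lipschitz conditions*, Ark. Mat. 6 (1967), 551–561.
2. M. Bačák, J. Hertrich, S. Neumayer and G. Steidl, *Minimal Lipschitz and ∞-harmonic extensions of vector-valued functions on finite graphs*, arXiv:1903.04873.
3. M. J. Hirn and E. Y. Le Gruyer, *A general theorem of existence of quasi absolutely minimal Lipschitz extensions*, Math. Ann. 359 (2014), 595–628; arXiv:1211.5700.
4. P. Juutinen, *Absolutely minimizing Lipschitz extensions on a metric space*, Ann. Acad. Sci. Fenn. Math. 27 (2002), 57–67.
5. M. D. Kirszbraun, *Über die zusammenziehende und Lipschitzsche Transformationen*, Fund. Math. 22 (1934), 77–108.
6. E. Le Gruyer, *Minimal Lipschitz extensions to differentiable functions defined on a Hilbert space*, Geom. Funct. Anal. 19 (2009), 1101–1118.
7. E. Le Gruyer and T. V. Phan, *Some results of the Lipschitz constant of 1-field on $\mathbb R^n$*, arXiv:1402.4276.
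8. E. J. McShane, *Extension of range of functions*, Bull. Amer. Math. Soc. 40 (1934), 837–842.
9. V. A. Milman, *Absolutely minimal extensions of functions on metric spaces*, Mat. Sb. 190 (1999), no. 6, 83–110.
10. A. Naor and S. Sheffield, *Absolutely minimal Lipschitz extension of tree-valued mappings*, Math. Ann. 354 (2012), 1049–1078.
11. S. Sheffield and C. K. Smart, *Vector-valued optimal Lipschitz extensions*, Comm. Pure Appl. Math. 65 (2012), 128–154.
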